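\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\overset{\mathrm{law}}{=}}

\title[A Carleson estimate and the tail of bulk chaos measures]{A Carleson estimate and the tail profile of bulk Gaussian multiplicative chaos measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Liu on the right tail of the bulk Gaussian multiplicative chaos mass of a Carleson cube, for the exact scale-invariant Neumann kernel. It covers every $\gamma\in(0,2)$ and gives the same expression for the tail profile constant. The new ingredient is a pathwise inequality: seen from the localization point, the bulk measure is a Carleson measure with respect to the boundary measure, and its Carleson constant has moments of every order below $4/\gamma^2$. This follows from a Whitney covering and classical moment bounds. It replaces both the joint moment theory and the cut-off estimates of the original proof, so that the theorem comes from one application of dominated convergence to an exact formula.
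\end{abstract}

\maketitle

\section{Introduction}
Fix $\gamma\in(0,2)$. Let $\HH$ be the open upper half-plane, and let $X$ be the centered Gaussian field on $\mathbb{D}_+=\{z\in\overline{\HH}:|z|\leq1\}$ with the exact-scaling covariance kernel
\begin{equation*}
    K_{\mathrm{C}}(z,w)=-\ln|z-w||z-\overline{w}|.
\end{equation*}
This note concerns the bulk Gaussian multiplicative chaos measure
\begin{equation*}
    \mu^{\rH}(d^2z)=\mathrm{Im}(z)^{-\frac{\gamma^2}{2}}e^{\gamma X(z)-\frac{\gamma^2}{2}\E[X(z)^2]}d^2z,\qquad z\in\HH,
\end{equation*}
which plays the role of the area measure in boundary Liouville theory~\cite{HRV}. For a compact interval $I\subset\R$, let $Q(I)=I\times[0,|I|]$ be the Carleson cube above $I$. Put $I_r=[-r,r]$ and $Q_r=Q(I_r)$.

The mass $\mu^{\rH}(Q_r)$ has finite moments exactly for the orders below $\frac{2}{\gamma^2}$~\cite{HRV,H23}, which is half of the threshold that holds away from the boundary. Without a boundary singularity, precise tails were found by Barral and Jin~\cite{BJ}, Rhodes and Vargas~\cite{RV19} and Wong~\cite{Wong}. The precise tail of $\mu^{\rH}(Q_r)$ was found by Huang and Liu~\cite{HL}, using a companion paper of Huang~\cite{H25}. We give a simpler proof of their result.

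\subsection{Main result of this paper}
\begin{theo}[Tail profile of the bulk measure, {\cite[Theorem~1]{HL}}]\label{th:main}
Let $\gamma\in(0,2)$ and $0<r\leq\frac13$. As $t\to\infty$,
\begin{equation*}
    \PP[\mu^{\rH}(Q_r)>t]\sim C_{(1,0)}t^{-\frac{2}{\gamma^2}},\qquad\text{where}\quad C_{(1,0)}=2r\Big(1-\frac{\gamma^2}{4}\Big)\E\left[\frac{I^{\rH}(\infty)^{\frac{2}{\gamma^2}}}{I^{\partial}(\infty)}\right]\in(0,\infty).
\end{equation*}
\end{theo}

The variables $I^{\rH}(\infty)$ and $I^{\partial}(\infty)$ are those of~\cite{HL}. They are the total masses of two random measures $\nu^{\rH}$ on $\HH$ and $\nu^{\partial}$ on $\R$, defined in~\eqref{eq:nu} below. The condition $r\leq\frac13$ is an explicit form of the assumption of~\cite{HL} that the cube is small enough. Corollary~\ref{coro:large} removes it.

\subsection{On the relation to earlier proofs}
Our starting point is borrowed. The localization trick, and its combination with Williams' decomposition, are due to Rhodes and Vargas~\cite{RV19}, building on~\cite{DMS,KRV}. The idea of localizing with the boundary chaos instead of the bulk chaos is due to~\cite{H25,HL}.

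After localization one has to control quotients of bulk and boundary masses, which are not monotone in the domain. In~\cite{H25}, their joint moments are bounded using a non-convex version of Kahane's inequality and an induction on successive localizations. In~\cite{HL}, these bounds are transferred to several variants of the quotient. The mass away from the localization point is then removed, and the upper and lower bounds are proved separately through a series of cut-offs.

We replace all of this by Proposition~\ref{prop:carleson}, which states that
\begin{equation*}
    \nu^{\rH}(Q(I))\leq\cK\,\nu^{\partial}(I)\qquad\text{simultaneously for all intervals }I,
\end{equation*}
for a random variable $\cK$ with moments of every order below $\frac{4}{\gamma^2}$. This is Carleson's condition~\cite{Car}, with $\nu^\partial$ in place of Lebesgue measure. Its proof uses exact scaling on dyadic boxes, in the tradition of~\cite{KP} and of~\cite{H23,H25}. The difference is that we compare the two measures pathwise, before taking any moment. Since the inequality is uniform in $I$, no mass has to be removed, and the endpoints of $I_r$ need no special treatment.

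No estimate from~\cite{H23,H25,HL} is used. The outside inputs for Theorem~\ref{th:main} are the classical moment bounds for chaos measures, Girsanov's formula, and two path properties of drifted Brownian motion. The intermediate estimates of~\cite{HL} also track a rate of convergence. That rate is not part of their theorem, and we do not pursue it.

\subsection{Structure of this paper}
Section~\ref{sec:background} states the classical facts that we need. Section~\ref{sec:strategy} derives an exact formula for the tail and illustrates the main idea. Section~\ref{sec:carleson} proves the Carleson estimate, and Section~\ref{sec:proof} deduces Theorem~\ref{th:main}. Section~\ref{sec:large} treats larger cubes.

\section{Mathematical background}\label{sec:background}
Throughout the paper,
\begin{equation*}
    p=\frac{2}{\gamma^2}>\frac12,\qquad \alpha=\frac{2}{\gamma}-\frac{\gamma}{2}=\gamma\Big(p-\frac12\Big)>0.
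\end{equation*}
We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$. The letter $C$ denotes finite constants that depend only on $\gamma$ and on the exponents under consideration.

\subsection{Gaussian multiplicative chaos}
The boundary chaos measure of $X$ is
\begin{equation*}
    \mu^{\partial}(dx)=e^{\frac{\gamma}{2}X(x)-\frac{\gamma^2}{8}\E[X(x)^2]}dx,\qquad x\in[-1,1].
\end{equation*}
All chaos measures are defined by the usual regularization~\cite{Kah,BP}. Bulk measures live on $\HH$ and give no mass to $\R$. The measure $\mu^\partial$ has no atoms.

Let $S\subset\HH$ be a closed rectangle and $J\subset\R$ a closed interval, both non-degenerate and contained in $\mathbb{D}_+$. On $S$ we have an ordinary two-dimensional chaos with parameter $\gamma$. On $J$ we have an ordinary one-dimensional chaos with parameter $\gamma/\sqrt2$. The classical bounds on positive and negative moments~\cite[Theorems~2.11 and~2.12]{RV14} therefore give
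\begin{equation}\label{eq:moments}
    \E[\mu^{\rH}(S)^q]<\infty\quad\text{and}\quad\E[\mu^{\partial}(J)^q]<\infty\qquad\text{for every real }q<\frac{4}{\gamma^2}=2p.
\end{equation}
The same holds for any field whose covariance differs from $K_{\mathrm{C}}$ by a continuous function on the set considered.

\subsection{Exact scaling}
For $x_0\in\R$ and $0<\delta\leq1$ we have $K_{\mathrm{C}}(x_0+\delta z,x_0+\delta w)=K_{\mathrm{C}}(z,w)+2\ln\frac1\delta$. Hence $X(x_0+\delta\,\cdot)$ has the law of $X+N$, where $N$ is an independent centered Gaussian variable of variance $2\ln\frac1\delta$. Whenever the sets involved lie in the domain of $X$, this gives
\begin{equation}\label{eq:scaling}
    \big(\mu^{\rH}(x_0+\delta A),\,\mu^{\partial}(x_0+\delta J)\big)\law\big(\Omega^2\mu^{\rH}(A),\,\Omega\,\mu^{\partial}(J)\big),\qquad\Omega=\delta^{1+\frac{\gamma^2}{4}}e^{\frac{\gamma}{2}N}.
\end{equation}
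We have $\E[\Omega^q]=\delta^{\xi(q)}$, where
\begin{equation*}
    \xi(q)=1+(q-1)\Big(1-\frac{q}{2p}\Big),\qquad\text{so that}\quad\xi(q)>1\ \text{ for }1<q<2p.
\end{equation*}
For $S$ and $J$ as in~\eqref{eq:moments} and $1<q<2p$, it follows that
\begin{equation}\label{eq:box}
    \E\left[\left(\frac{\mu^{\rH}(x_0+\delta S)}{\mu^{\partial}(x_0+\delta J)}\right)^{q}\right]=\delta^{\xi(q)}\,\E\left[\left(\frac{\mu^{\rH}(S)}{\mu^{\partial}(J)}\right)^{q}\right]<\infty.
\end{equation}
Finiteness is H\"older's inequality: the numerator has moments of some order above $q$, and the denominator has all negative moments.

\subsection{Polar decomposition}
Write $z=e^{-s+i\theta}$ with $s=s(z)=-\ln|z|$ and $\theta\in[0,\pi]$. Let $Y$ be the centered Gaussian field on $\overline{\HH}\setminus\{0\}$ with covariance
\begin{equation*}
    K_{\mathrm{C}}(z,z')+2\ln(|z|\vee|z'|)=\sum_{k\geq1}\frac2k\,e^{-k|s-s'|}\cos(k\theta)\cos(k\theta').
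\end{equation*}
Its chaos measures on $\HH$ and on the two half-lines of $\R\setminus\{0\}$ are
\begin{equation*}
    \lambda^{\rH}=(\sin\theta)^{-\frac{\gamma^2}{2}}e^{\gamma Y-\frac{\gamma^2}{2}\E[Y^2]}\,ds\,d\theta,\qquad\lambda^{\partial}=e^{\frac{\gamma}{2}Y-\frac{\gamma^2}{8}\E[Y^2]}\,ds.
\end{equation*}
Their images under $z\mapsto s(z)$ are denoted by $Z^{\rH}_sds$ and $Z^{\partial}_sds$ in~\cite{HL}. The law of the pair $(\lambda^{\rH},\lambda^{\partial})$ is invariant under the dilations $z\mapsto\rho z$, $\rho>0$. Away from the origin, both measures satisfy~\eqref{eq:moments}.

Comparing covariances, we may realize $X$ on $\mathbb{D}_+$ as $X(z)=\sqrt2B_{s(z)}+Y(z)$, with $B$ a standard Brownian motion independent of $Y$. For $v\in\R$, define the localized measures
\begin{equation*}
    \mu^{\rH}_v(d^2z)=|z-v|^{-\gamma^2}\mu^{\rH}(d^2z),\qquad\mu^{\partial}_v(dx)=|x-v|^{-\frac{\gamma^2}{2}}\mu^{\partial}(dx).
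\end{equation*}
Passing to the coordinates $(s,\theta)$ gives, on $\mathbb{D}_+$,
\begin{equation}\label{eq:polar}
    \mu^{\rH}_0=e^{\gamma b_{s(\cdot)}}\lambda^{\rH},\qquad\mu^{\partial}_0=e^{\frac{\gamma}{2}b_{s(\cdot)}}\lambda^{\partial},\qquad\text{where }b_s=\sqrt2B_s-\alpha s.
\end{equation}

\subsection{Conditioned Brownian motion and Williams decomposition}
Let $(B^\gamma_s)_{s\geq0}$ and $(B^\gamma_{-s})_{s\geq0}$ be two independent copies of $b$ conditioned to stay negative, both independent of $Y$. Define
\begin{equation}\label{eq:nu}
    \nu^{\rH}=e^{\gamma B^{\gamma}_{s(\cdot)}}\lambda^{\rH},\qquad\nu^{\partial}=e^{\frac{\gamma}{2}B^{\gamma}_{s(\cdot)}}\lambda^{\partial}.
\end{equation}
These measures also appear in the construction of the quantum disk~\cite{DMS}. Their total masses are the variables of Theorem~\ref{th:main}:
\begin{equation*}
    I^{\rH}(\infty)=\nu^{\rH}(\HH)=\int_{\R}e^{\gamma B^\gamma_s}Z^{\rH}_sds,\qquad I^{\partial}(\infty)=\nu^{\partial}(\R)=\int_{\R}e^{\frac\gamma2B^\gamma_s}Z^{\partial}_sds.
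\end{equation*}

We use two classical descriptions of $B^\gamma$. First, by Rogers and Pitman~\cite{RP}, Brownian motion with drift $c>0$ conditioned to stay positive has the law of the norm of a three-dimensional Brownian motion with a drift of length $c$, started at $0$. We may therefore take
\begin{equation}\label{eq:RP}
    B^{\gamma}_s=-\big|\sqrt2\,W_s+\alpha s\,\mathbf{e}\big|,\qquad s\in\R,
\end{equation}
where $W$ is a two-sided standard Brownian motion in $\R^3$ and $\mathbf{e}$ is a unit vector.

Second, for $m>0$ let $\tau_m=\sup\{s\geq0:B^{\gamma}_{-s}=-m\}$. This time is finite, and it increases to $\infty$ with $m$. Williams' decomposition~\cite{Wil}, in the form of~\cite[Lemma~3.4]{RV19}, states that
\begin{equation}\label{eq:williams}
    (b_s)_{s\geq0}\law\big(M+B^{\gamma}_{s-\tau_M}\big)_{s\geq0},
\end{equation}
where $M$ is independent of $B^\gamma$ and has the law of $\sup b$, that is, the density $\alpha e^{-\alpha m}$ on $(0,\infty)$. We take $M$ independent of $(B^\gamma,Y)$.

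\section{Strategy of proof}\label{sec:strategy}

\subsection{Localization at the boundary}
We apply the localization of~\cite{HL} to the whole cube, which gives an identity with no error term.

\begin{lemm}[Exact formula for the tail]\label{lemm:exact}
Let $0<r\leq\frac13$. For $v\in I_r$ and $0<u<t$, set
\begin{equation*}
    I_{v,u,t}=e^{\tau_m}(I_r-v),\qquad\text{where }m=\frac1\gamma\ln\frac tu.
\end{equation*}
Then for every $t>0$,
\begin{equation}\label{eq:exact}
    t^{p}\,\PP[\mu^{\rH}(Q_r)>t]=\Big(p-\frac12\Big)\int_{-r}^{r}\E\left[\int_0^t\frac{\one_{\{\nu^{\rH}(Q(I_{v,u,t}))>u\}}}{\nu^{\partial}(I_{v,u,t})}\,u^{p-1}du\right]dv.
\end{equation}
\end{lemm}

\begin{proof}
Girsanov's formula for chaos measures~\cite[Chapter~3]{BP} states that, for measurable $F\geq0$,
\begin{equation*}
    \E\int_{I_r}F(X,v)\,\mu^{\partial}(dv)=\int_{I_r}\E\Big[F\Big(X+\frac\gamma2K_{\mathrm{C}}(\cdot,v),v\Big)\Big]dv.
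\end{equation*}
The shift equals $-\gamma\ln|\cdot-v|$. Since $\mu^\partial$ has no atoms, it turns $(\mu^{\rH},\mu^{\partial})$ into $(\mu^{\rH}_v,\mu^{\partial}_v)$. Take $F=\one_{\{\mu^{\rH}(Q_r)>t\}}/\mu^{\partial}(I_r)$ and translate by $-v$. The translation is allowed because $Q_r-v=Q(I_r-v)$ lies in $\mathbb{D}_+$, as $\sqrt8\,r<1$. We obtain
\begin{equation}\label{eq:localized}
    \PP[\mu^{\rH}(Q_r)>t]=\int_{-r}^{r}\E\left[\frac{\one_{\{\mu^{\rH}_0(Q(I_r-v))>t\}}}{\mu^{\partial}_0(I_r-v)}\right]dv.
\end{equation}

Fix $v$ and write $I=I_r-v$. Insert~\eqref{eq:williams} into~\eqref{eq:polar}, and note that $s(z)-\tau_M=s(e^{\tau_M}z)$. Conditionally on $(M,B^\gamma)$, the dilation by $e^{\tau_M}$ preserves the law of $(\lambda^{\rH},\lambda^{\partial})$. Therefore
\begin{equation*}
    \big(\mu^{\rH}_0(Q(I)),\,\mu^{\partial}_0(I)\big)\law\big(e^{\gamma M}\nu^{\rH}(Q(e^{\tau_M}I)),\,e^{\frac\gamma2M}\nu^{\partial}(e^{\tau_M}I)\big).
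\end{equation*}
Integrate over $M$ and use $\alpha+\frac\gamma2=\gamma p$. The expectation in~\eqref{eq:localized} becomes
\begin{equation*}
    \E\left[\int_0^\infty\frac{\one_{\{\nu^{\rH}(Q(e^{\tau_m}I))>te^{-\gamma m}\}}}{\nu^{\partial}(e^{\tau_m}I)}\,\alpha e^{-\gamma pm}dm\right].
\end{equation*}
The substitution $u=te^{-\gamma m}$ turns $\alpha e^{-\gamma pm}dm$ into $(p-\frac12)t^{-p}u^{p-1}du$, which gives~\eqref{eq:exact}.
\end{proof}

As $t\to\infty$, the interval $I_{v,u,t}$ exhausts $\R$. Taking this limit inside~\eqref{eq:exact} produces the constant $C_{(1,0)}$. It remains to find an integrable majorant, and the Carleson estimate will provide one.

\subsection{The main idea on a fixed cube}
The following calculation is not used later, but it shows the mechanism in its simplest form. For each of the $2^n$ dyadic subintervals $J$ of $I_r$ of generation $n\geq0$, let $T_J=J\times[\frac12|J|,|J|]$. These boxes cover $Q_r\cap\HH$, and in each generation the masses $\mu^\partial(J)$ add up to $\mu^\partial(I_r)$. Hence
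\begin{equation*}
    \frac{\mu^{\rH}(Q_r)}{\mu^{\partial}(I_r)}\leq\sum_{n\geq0}\ \max_{J\text{ of generation }n}\frac{\mu^{\rH}(T_J)}{\mu^{\partial}(J)}.
\end{equation*}
For $1<q<2p$, bound the $q$-th power of each maximum by the sum of the $q$-th powers. By~\eqref{eq:box}, the $n$-th maximum then has a $q$-th moment of order at most $2^{n(1-\xi(q))}$, which decays geometrically.

So $\mu^{\rH}(Q_r)$ is the product of two factors, the quotient above and $\mu^{\partial}(I_r)$, each with moments of every order below $\frac{4}{\gamma^2}$. For $q_1,q_2\geq0$, H\"older's inequality now shows that $\E[\mu^{\rH}(Q_r)^{q_1}/\mu^{\partial}(I_r)^{q_2}]$ is finite as soon as $q_1+\max(q_1-q_2,0)<\frac{4}{\gamma^2}$. For the kernel $K_{\mathrm{C}}$, this is the full range of~\cite[Theorem~2]{H25}.

\section{The Carleson estimate}\label{sec:carleson}
We now carry out the same argument for $(\nu^{\rH},\nu^{\partial})$, and for all intervals at once.

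\subsection{Some preparations}
The radial process will enter through the weights
\begin{equation*}
    w_a=\exp\Big(\gamma\max_{[a,a+3]}B^{\gamma}-\frac\gamma2\min_{[a,a+3]}B^{\gamma}\Big),\qquad a\in\R.
\end{equation*}
The bounds on $\nu^\partial$ in the next lemma are standard (compare~\cite{KRV}), and we include their proof.

\begin{lemm}[Radial weights and boundary masses]\label{lemm:radial}
\leavevmode
\begin{enumerate}
    \item For every $q\geq1$ there is $\epsilon>0$ such that $\E[w_a^q]\leq Ce^{-\epsilon|a|}$ for all $a\in\R$.
    \item We have $\|\nu^{\partial}(\R)\|_q<\infty$ for $1\leq q<2p$. For every non-degenerate interval $J$, the mass $\nu^{\partial}(J)$ has negative moments of all orders.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By~\eqref{eq:RP}, on $[a,a+3]$ the process $B^\gamma$ differs from $B^\gamma_a$ by at most
\begin{equation*}
    \Delta_a=3\alpha+\sqrt2\max_{s\in[a,a+3]}|W_s-W_a|.
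\end{equation*}
The law of $\Delta_a$ does not depend on $a$ and has all exponential moments. Since $w_a\leq\exp(\frac\gamma2B^\gamma_a+\frac{3\gamma}{2}\Delta_a)$, the Cauchy--Schwarz inequality gives $\E[w_a^q]\leq C\,\E[e^{q\gamma B^\gamma_a}]^{1/2}$. Put $\beta=\min(\gamma,\frac\alpha2)$. Using $B^\gamma_a\leq0$, the symmetry in $a$, and then~\eqref{eq:RP} projected on $\mathbf{e}$, we get
\begin{equation*}
    \E\big[e^{q\gamma B^\gamma_a}\big]\leq\E\big[e^{\beta B^\gamma_{|a|}}\big]\leq\E\big[e^{-\beta(\sqrt2\,W_{|a|}\cdot\mathbf{e}+\alpha|a|)}\big]=e^{-\beta(\alpha-\beta)|a|}.
\end{equation*}

(2) We have $\nu^{\partial}(\R)\leq\sum_{k\in\Z}w_k\,\lambda^{\partial}(\{x:k\leq s(x)\leq k+1\})$. In each term the two factors are independent. The second has a law that does not depend on $k$, and it lies in $L^q$ by~\eqref{eq:moments}. Minkowski's inequality and (1) give the first claim.

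For the second claim, shrink $J$ so that it is compact and avoids $0$. Then $\nu^{\partial}(J)\geq\exp(\frac\gamma2\min_{s(J)}B^\gamma)\,\lambda^{\partial}(J)$. Both factors have all negative moments, by~\eqref{eq:RP} and~\eqref{eq:moments} respectively.
\end{proof}

\subsection{Comparison of the bulk and boundary measures}
\begin{prop}[Carleson estimate]\label{prop:carleson}
There is a random variable $\cK$, with $\|\cK\|_q<\infty$ for all $1<q<2p$, such that almost surely
\begin{equation}\label{eq:carleson}
    \nu^{\rH}(Q(I))\leq\cK\,\nu^{\partial}(I)\qquad\text{for every compact interval }I\subset\R.
\end{equation}
\end{prop}

\begin{proof}
For $n\in\Z$ and $j\in\Z\setminus\{0\}$, define
\begin{equation*}
    J_{n,j}=2^n\big[j-\tfrac12,j+\tfrac12\big),\qquad S_{n,j}=2^n\big([j-3,j+3]\times[3,6]\big),\qquad R_{n,j}=\frac{\nu^{\rH}(S_{n,j})}{\nu^{\partial}(J_{n,j})},
\end{equation*}
and set
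\begin{equation*}
    \cK=\sum_{n\in\Z}\ \sup_{j\neq0}R_{n,j}.
\end{equation*}

\emph{Step 1: the inequality.} Let $z=x+iy\in Q(I)$ with $y>0$, and choose $n$ with $3\cdot2^n\leq y<6\cdot2^n$. Since $y\leq|I|$, the point $x$ lies in a closed subinterval of $I$ of length $3\cdot2^n$. This subinterval contains two consecutive intervals of the form $2^n[j-\frac12,j+\frac12)$, and hence one with $j\neq0$. For that $j$ we have $J_{n,j}\subset I$ and $z\in S_{n,j}$.

Thus the boxes $S_{n,j}$ with $J_{n,j}\subset I$ cover $Q(I)\cap\HH$. For fixed $n$ the intervals $J_{n,j}$ are disjoint, so
\begin{equation*}
    \nu^{\rH}(Q(I))\leq\sum_{n\in\Z}\ \sum_{j:\,J_{n,j}\subset I}R_{n,j}\,\nu^{\partial}(J_{n,j})\leq\cK\,\nu^{\partial}(I).
\end{equation*}

\emph{Step 2: one box.} Fix $1<q<2p$ and a pair $(n,j)$, and put $\rho=8\cdot2^n|j|$. A point of $S_{0,j}$ has modulus between $\max(3,|j|-3)$ and $\sqrt{(|j|+3)^2+36}$. Hence $S_{0,j}$ lies in $\{\frac12|j|\leq|z|\leq8|j|\}$, and so does $J_{0,j}$. The sets $S'=S_{n,j}/\rho$ and $J'=J_{n,j}/\rho$ therefore lie in the half-annulus
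\begin{equation*}
    \mathbb{A}=\{z\in\overline{\HH}:\tfrac1{16}\leq|z|\leq1\}.
\end{equation*}
As $\ln16<3$, we get $R_{n,j}\leq w_{-\ln\rho}\,\lambda^{\rH}(S_{n,j})/\lambda^{\partial}(J_{n,j})$. By independence and dilation invariance,
\begin{equation}\label{eq:split}
    \E[R_{n,j}^q]\leq\E\big[w_{-\ln\rho}^q\big]\,\E\left[\left(\frac{\lambda^{\rH}(S')}{\lambda^{\partial}(J')}\right)^q\right].
\end{equation}

To bound the last factor we return to the field $X$. By~\eqref{eq:polar}, on $\mathbb{A}$ we have $\mu^{\rH}=f^2\lambda^{\rH}$ and $\mu^{\partial}=f\lambda^{\partial}$, with $f(z)=|z|^{\frac{\gamma^2}{2}}e^{\frac\gamma2b_{s(z)}}$. The variable $G=\min_{\mathbb{A}}f^2/\max_{\mathbb{A}}f$ takes values in $(0,1]$, is independent of $Y$, and does not depend on $(n,j)$. Therefore
\begin{equation*}
    \E[G^q]\;\E\left[\left(\frac{\lambda^{\rH}(S')}{\lambda^{\partial}(J')}\right)^q\right]\leq\E\left[\left(\frac{\mu^{\rH}(S')}{\mu^{\partial}(J')}\right)^q\right]=C|j|^{-\xi(q)}.
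\end{equation*}
The equality is~\eqref{eq:box}, because $(S',J')$ is a real translate of $|j|^{-1}(\frac18S_{0,1},\frac18J_{0,1})$.

\emph{Step 3: summation.} Take $\epsilon$ as in Lemma~\ref{lemm:radial}(1), and decrease it so that $\xi(q)-\epsilon>1$. Since $|\ln\rho|\geq|n|\ln2-\ln(8|j|)$, the bound~\eqref{eq:split} becomes
\begin{equation*}
    \E[R_{n,j}^q]\leq C\,2^{-\epsilon|n|}\,|j|^{\epsilon-\xi(q)}.
\end{equation*}
This is summable in $j$, and Minkowski's inequality gives
\begin{equation*}
    \|\cK\|_q\leq\sum_{n\in\Z}\Big(\sum_{j\neq0}\E[R_{n,j}^q]\Big)^{\frac1q}\leq C\sum_{n\in\Z}2^{-\epsilon|n|/q}<\infty.\qedhere
\end{equation*}
\end{proof}

\section{Expression of the tail profile constant}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Denote the integrand of~\eqref{eq:exact} by
\begin{equation*}
    \Phi_t(v,u)=\frac{\one_{\{\nu^{\rH}(Q(I_{v,u,t}))>u\}}}{\nu^{\partial}(I_{v,u,t})}\,u^{p-1}\quad\text{for }0<u<t,\qquad\Phi_t(v,u)=0\quad\text{for }u\geq t.
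\end{equation*}

\emph{Pointwise limit.} Fix $v\in(-r,r)$ and $u>0$. As $t\to\infty$, the intervals $I_{v,u,t}$ increase to $\R$ and their cubes increase to $\overline{\HH}$. Hence, almost surely,
\begin{equation*}
    \Phi_t(v,u)\longrightarrow\frac{\one_{\{I^{\rH}(\infty)>u\}}}{I^{\partial}(\infty)}\,u^{p-1}.
\end{equation*}

\emph{Domination.} Write $I=I_{v,u,t}$. Since $\tau_m\geq0$, this interval contains $[0,r]$ or $[-r,0]$, so
\begin{equation*}
    \nu^{\partial}(I)\geq\ell:=\min\big(\nu^{\partial}([0,r]),\,\nu^{\partial}([-r,0])\big).
\end{equation*}
If $\Phi_t(v,u)\neq0$, then~\eqref{eq:carleson} gives $u<\cK\,\nu^{\partial}(I)$. This has two consequences. First, $u<\cK\,\nu^{\partial}(\R)$. Second, $\nu^{\partial}(I)\geq(\ell u/\cK)^{1/2}$, by taking the geometric mean of the two lower bounds $\ell$ and $u/\cK$. Thus, for all $t$ and $v$,
\begin{equation*}
    \Phi_t(v,u)\leq\Psi(u):=\Big(\frac{\cK}{\ell}\Big)^{\frac12}u^{p-\frac32}\,\one_{\{u<\cK\nu^{\partial}(\R)\}}.
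\end{equation*}
Because $p>\frac12$,
\begin{equation*}
    \Big(p-\frac12\Big)\int_0^\infty\Psi(u)\,du=\cK^{p}\,\nu^{\partial}(\R)^{p-\frac12}\,\ell^{-\frac12}\leq\big(\cK+\nu^{\partial}(\R)\big)^{2p-\frac12}\,\ell^{-\frac12}.
\end{equation*}
By Proposition~\ref{prop:carleson} and Lemma~\ref{lemm:radial}(2), the variable $\cK+\nu^{\partial}(\R)$ has moments of every order below $2p$, and $\ell^{-1}$ has moments of all orders. The right-hand side is therefore integrable, by H\"older's inequality.

\emph{Conclusion.} Dominated convergence in~\eqref{eq:exact}, with respect to $dv\otimes\PP\otimes du$, yields the finite limit
\begin{equation*}
    \lim_{t\to\infty}t^{p}\,\PP[\mu^{\rH}(Q_r)>t]=2r\Big(p-\frac12\Big)\E\left[\frac{1}{I^{\partial}(\infty)}\int_0^{I^{\rH}(\infty)}u^{p-1}du\right]=2r\Big(1-\frac{1}{2p}\Big)\E\left[\frac{I^{\rH}(\infty)^{p}}{I^{\partial}(\infty)}\right].
\end{equation*}
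Since $\frac{1}{2p}=\frac{\gamma^2}{4}$, this is $C_{(1,0)}$. It is positive because $I^{\rH}(\infty)>0$ and $I^{\partial}(\infty)<\infty$ almost surely.
\end{proof}

\section{Extension to larger cubes}\label{sec:large}
For completeness, we show that the size of the cube does not matter as long as the field exists on it.

\begin{coro}\label{coro:large}
The conclusion of Theorem~\ref{th:main} holds for every $r>0$ such that $K_{\mathrm{C}}$ is a covariance kernel on $Q_r$.
\end{coro}

\begin{proof}
We use the Wiener--Pitt theorem~\cite[Chapter~II]{Kor}. Let $k$ be a probability density on $\R$ whose Fourier transform has no zero. Let $g$ be bounded and measurable, with $\limsup\,(g(y)-g(x))\leq0$ as $x\to\infty$ and $y-x\downarrow0$. The theorem states that if $k*g$ has a limit at $+\infty$, then $g$ has the same limit.

Put $g(x)=e^{px}\,\PP[\mu^{\rH}(Q_r)>e^x]$, and choose $\delta\in(0,1)$ with $\delta r\leq\frac13$. By~\eqref{eq:scaling} and $\E[\Omega^{2p}]=\delta$,
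\begin{equation*}
    e^{px}\,\PP[\mu^{\rH}(Q_{\delta r})>e^x]=\E\big[\Omega^{2p}g(x-2\ln\Omega)\big]=\delta\,(k*g)(x),
\end{equation*}
where $k$ is the Gaussian density of $2\ln\Omega$ under the probability $\delta^{-1}\Omega^{2p}\,\PP$. By Theorem~\ref{th:main}, the left-hand side is bounded on $\R$ and tends to $\delta C_{(1,0)}$, where $C_{(1,0)}$ is the constant associated with $r$. It is also at least $\PP[\Omega\geq1]\,g(x)$, so $g$ is bounded. Finally, $g(y)\leq e^{p(y-x)}g(x)$ for $y\geq x$. The Wiener--Pitt theorem gives $g(x)\to C_{(1,0)}$.
\end{proof}

\end{document}
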